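# The Minimax Separation for Testing Trade-Off Functions over VC Classes

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ samples from each of two distributions, we wish to test whether their trade-off function stays above a benchmark $f_0$ or crosses below a weaker benchmark $f_1$. Shi, Wang and Ma solved this problem when the Neyman–Pearson regions belong to a class of VC dimension $d$. Their separation is of order $\sqrt{d\log n/n}$ in the interior of the curve, and they left the optimal dependence on $d$ open.

We determine the minimax separation for the least favorable class of dimension $d$, up to universal constants, for every benchmark and simultaneously in $n$, $d$ and the error level $\delta$. The answer depends on the curvature of $f_0$. For Gaussian differential privacy it is $(d/n)^{2/3}+\sqrt{\log(1/\delta)/n}$, so the rate is parametric up to $d\asymp n^{1/4}$. The upper bound is attained by a scan test whose type I error control needs no model assumption. The lower bound uses one class, defined by 2-adic linear congruences, that is least favorable for all benchmarks at once.

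## 1 Introduction

What does it cost to search a large family of tests for a violation of a privacy guarantee? The trade-off function $T(P,Q)$ of [DRS22] records the best type II error at each type I level. Privacy auditing and tolerant distribution testing both lead to the problem

$$H_0:\ T(P,Q)\succeq f_0\qquad\text{versus}\qquad H_1:\ T(P,Q)\not\succeq f_1. \tag{1}$$

Shi, Wang and Ma [SWM26] studied (1) when the likelihood-ratio level sets lie in a class $\mathcal S$ of VC dimension $d$. Their main theorem (Theorem 4.2 there) requires a separation governed by $(d\log n+\log(1/\delta))/n$. Their lower bound concerns half-lines and does not involve $d$. The two bounds differ by a factor of order $\sqrt{d\log n}$, and they ask for the minimax rate over general classes.

We close this gap for the least favorable class. We define an explicit modulus $\Gamma$ of the benchmark. A gap of $K\Gamma$ suffices for every class of dimension $d$, and a gap of $c\Gamma$ is necessary for one such class, where $c$ and $K$ are universal. The result has the following consequences.

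- For Gaussian differential privacy, the separation improves polynomially, to $(d/n)^{2/3}+\sqrt{\log(1/\delta)/n}$.
- For total variation, the factor $\log n$ disappears, but $\sqrt{d/n}$ is necessary even for testing $P=Q$.
- At the endpoint of the benchmark $1-a$, a logarithm is necessary.
- For log-concave pairs and a Gaussian benchmark, the rate improves from $\widetilde O(n^{-2/5})$ to $\widetilde O(n^{-1/2})$.

The improvement comes from using the null hypothesis to restrict the search. When $f_0$ is curved, few sets are nearly optimal for a pair on the boundary of the null, and only those sets threaten a false rejection.

**Paper organization.** Section 2 fixes notation, and Section 3 explains the exponent $2/3$. Section 4 defines the modulus and states the two main theorems. Section 5 evaluates the modulus for common benchmarks. Sections 6 and 7 cover related work and limitations. The proofs are in the appendices.

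## 2 Problem formulation

### 2.1 The testing problem

Let $\mathcal X$ be a standard Borel space, and put
$$T(P,Q)(a)=\inf\{E_Q[1-\varphi]:0\le\varphi\le1,\ E_P\varphi\le a\}.$$
Trade-off functions are the convex, continuous, non-increasing $f:[0,1]\to[0,1]$ with $f(a)\le1-a$. We write $f\succeq f'$ for pointwise order and fix benchmarks $f_0\succeq f_1$. The data are $n$ independent observations from each of $P$ and $Q$, with empirical measures $P_n,Q_n$.

Following [SWM26], $\mathcal M_{\mathcal S}$ is the set of pairs for which every set $\{q>\lambda p\}$, $\lambda\in[0,\infty]$, agrees almost everywhere with a member of $\mathcal S$. Here $p,q$ are the densities with respect to $(P+Q)/2$, and $\lambda=\infty$ gives $\{p=0\}$. We call (1) *solvable over $\mathcal S$* if some test has both errors at most $\delta$, uniformly over $\mathcal M_{\mathcal S}$.

Throughout,
$$0<\delta\le1/8,\qquad d\ge1,\qquad d+\log(1/\delta)\le n,\qquad r=d/n.$$
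The symbols $c,C,\lesssim,\asymp$ involve only universal constants unless stated otherwise. We adopt the usual measurability conventions for suprema over $\mathcal S$.

### 2.2 Measuring the gap by slopes

For $\lambda\in(0,\infty)$, let
$$L_f(\lambda)=\min_a\{\lambda a+f(a)\},\qquad g(\lambda)=L_{f_0}(\lambda)-L_{f_1}(\lambda).$$
Thus $g(\lambda)$ is the vertical distance between the tangent lines of slope $-\lambda$ to the two benchmarks. In privacy terms, it is the gap between their privacy profiles. Convexity gives $f(a)=\sup_\lambda\{L_f(\lambda)-\lambda a\}$. By the Neyman–Pearson lemma, $L_{T(P,Q)}(\lambda)$ is the minimum of $\lambda P(S)+Q(S^c)$, attained at $S=\{q>\lambda p\}$.

Exchanging $P$ and $Q$ replaces $f$ by $f^{-1}(b)=\inf\{a:f(a)\le b\}$, and $L_f(\lambda)=\lambda L_{f^{-1}}(1/\lambda)$. We call this operation *mirroring*.

## 3 A motivating example: a curved benchmark

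The following calculation is only a heuristic. Suppose that $T(P,Q)=f_0$ and $f_0''\asymp1$ near the point of slope $-1$. A set that differs from the optimal region on mass $w$ has excess error at least of order $w^2$. Searching among such sets improves the empirical error by about $\sqrt{wd/n}$. Hence the search gains about
$$\max_w\{\sqrt{wd/n}-w^2\}\asymp(d/n)^{2/3}.$$
The optimal region itself fluctuates by $n^{-1/2}$, whatever $d$ is. If $f_0$ is linear, the penalty $w^2$ is absent and the gain is $\sqrt{d/n}$.

## 4 General framework

### 4.1 The modulus

Fix a trade-off function $f$ and a slope $\lambda$. Choose any minimizer $\alpha$ in the definition of $L_f(\lambda)$, and put $\beta=f(\alpha)$. The height of the curve above its tangent line is
$$E(a)=\lambda a+f(a)-L_f(\lambda).$$
The modulus has three terms.

**The confidence term.** Cut $[0,1]$ into *cells* at the points $2^{-j}$ and $1-2^{-j}$, for $1\le j\le\lceil\log_2n\rceil$. A *budget* is a function $t$ on $[0,1]$, constant on each cell, such that $\sum_{\text{cells}}e^{-t}\le\delta$. The *standard budget* gives the value $\log(4j^2/\delta)$ to the $j$th cell from the center, on either side. Put
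$$v(a)=\max\{\min(a,1-a),1/n\},\qquad B(a)=\sqrt{\frac{v(a)t(a)}n}+\frac{t(a)}n,\qquad D(a)=\min\{a,B(a)\},$$
and define
$$\sigma_f(\lambda)=\sup_{a\in[0,1]}\{\lambda D(a)-E(a)\}.$$
This term does not involve $d$.

**The curvature term.** For $0\le w<1-\alpha$, describe the curve to the right of $\alpha$ by
$$q(w)=\beta-f(\alpha+w),\qquad \ell(w)=-f'_+(\alpha+w),\qquad h(w)=1-\ell(w)/\lambda.$$
For $w\ge1-\alpha$, set $q=\beta$, $\ell=0$ and $h=1$. Let
$$\Lambda=\min(1,\lambda),\qquad \rho=r/\Lambda,\qquad w_*=\sup\{w:wh(w)^2\le\rho\},\qquad h_*=\sqrt{\rho/w_*},$$
and define
$$\Omega_f(\lambda)=h_*\,q(w_*)+\int_{w_*}^\infty\frac{\rho\,\ell(w)}{w\,h(w)}\,dw.$$

**The tail term.** Start from $y_0=\min(r,\beta/2)$. While $y_k<\beta$, let $\ell_k$ be the value of $\ell$ at the point where $q=y_k$, and put
$$y_{k+1}=y_k\max\{2,\Lambda/\ell_k\}.$$
Let $N$ be the first index with $y_N\ge\beta$. The tail term is $y_0N$, and it satisfies $y_0N\lesssim\min\{\beta,\,r\log(e+\beta/r)\}$. It accounts for sets that happen to collect observations from $Q$ where these are sparse.

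Write $\gamma_f(\lambda)=\sigma_f(\lambda)+\Omega_f(\lambda)+y_0N$. The modulus adds the mirror image, computed at the tangent point $(\beta,\alpha)$:
$$\Gamma_t(\lambda)=\gamma_{f_0}(\lambda)+\lambda\,\gamma_{f_0^{-1}}(1/\lambda). \tag{2}$$

### 4.2 The test

For a large universal constant $K$, define
$$f_\star(a)=\sup_{\lambda>0}\big(L_{f_0}(\lambda)-K\Gamma_t(\lambda)-\lambda a\big)_+.$$
Write $H^2=\int(\sqrt{dR}-\sqrt{dR'})^2$ for the squared Hellinger distance. Let $\operatorname{lcb}(u)$ be the smallest $u'$ with $H^2(\mathrm{Ber}(u'),\mathrm{Ber}(u))\le\log(4/\delta)/n$. The test is
$$\psi=\mathbf 1\big\{\exists S\in\mathcal S:\ \operatorname{lcb}(Q_n(S^c))<f_\star\big(\operatorname{lcb}(P_n(S))\big)\big\}.$$

**Theorem 4.1.** *There is a universal $K$ such that the following holds for every benchmark $f_0$, every budget $t$, and every class $\mathcal S$ with $\mathrm{VC}(\mathcal S)\le d$.*

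1. **Type I error.** *For every pair with $T(P,Q)\succeq f_0$, attainable or not, $\psi$ rejects with probability at most $\delta$.*
2. **Type II error.** *If some $S\in\mathcal S$ has $Q(S^c)<f_\star(P(S))$, then $\psi$ rejects with probability at least $1-\delta$.*

*Consequently, (1) is solvable over $\mathcal S$ whenever $f_\star\succeq f_1$, and in particular whenever*
$$g(\lambda)\ge K\,\Gamma_t(\lambda)\qquad\text{for all }\lambda>0.$$

Appendix B contains the proof. When $f_1(a)=(L-\lambda a)_+$, the last inequality is needed only at that one slope.

### 4.3 Necessity

**Theorem 4.2.** *There are universal constants $c,d_0>0$ and, for each $d\ge d_0$, a class $\mathcal S_d$ with $\mathrm{VC}(\mathcal S_d)\le d$ that has the following property. For all $f_0,f_1,n,\delta$, if (1) is solvable over $\mathcal S_d$, then there is a budget $t$ such that*
$$g(\lambda)\ge c\,\Gamma_t(\lambda)\qquad\text{for all }\lambda>0.$$

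Appendix C contains the proof. The two theorems impose the same condition, apart from the constant. The freedom to choose a budget is therefore part of the answer. Guarding $k$ dyadic scales equally costs $\log(k/\delta)$ at each, which is an iterated logarithm when all scales are guarded.

## 5 Consequences for common benchmarks

Let $f_1$ depend on a gap parameter $\Delta$. We say that the *critical gap* has order $\Delta_*$ if $\Delta\ge C\Delta_*$ suffices for every class of dimension at most $d$, while $\Delta\ge c\Delta_*$ is necessary for $\mathcal S_d$ when $d\ge d_0$. The results of this section are proved in Appendix D.

**Corollary 5.1 (Gaussian differential privacy).** *Fix $\mu>0$ and let $G_\mu(a)=\Phi(\Phi^{-1}(1-a)-\mu)$. For $f_0=G_\mu$ and $f_1=(G_\mu-\Delta)_+$, the critical gap has order*
$$(d/n)^{2/3}+\sqrt{\log(1/\delta)/n},$$
*with constants depending only on $\mu$.*

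For comparison, the condition in [SWM26] requires $\Delta\gtrsim\sqrt{(d\log n+\log(1/\delta))/n}$.

**Corollary 5.2 (Tolerant total variation).** *For testing $d_{\rm TV}\le\varepsilon$ against $d_{\rm TV}>\varepsilon+\Delta$, put $M=1-\varepsilon$. Uniformly in $\varepsilon\in[0,1)$, the critical gap has order*
$$\min\Big\{M,\sqrt{M(d+\log(1/\delta))/n}\Big\}.$$

At $\varepsilon=0$ and small $\Delta$, the class $\mathcal S_d$ thus needs of order $d/\Delta^2$ samples. The class of all subsets of $d$ points needs only $O(d^{2/3}\Delta^{-4/3}+d^{1/2}\Delta^{-2})$ at constant $\delta$ [CDVV14]. So the minimax rate of an individual class is not determined by its VC dimension.

**Corollary 5.3 (A necessary logarithm).** *For $f_0(a)=1-a$ and $f_1(a)=(1-\Delta-2a)_+$, the critical gap has order $(d\log(en/d)+\log(1/\delta))/n$.*

Since Theorem 4.1 needs only a witness in $\mathcal S$, it also covers approximate attainability.

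**Corollary 5.4 (Log-concave pairs).** *Fix $\mu$ and $\delta$. Let $f_0=G_\mu$ and $f_1(a)=(G_\mu(a+\Delta)-\Delta)_+$, where $G_\mu=0$ beyond $1$. Run $\psi$ over unions of $\lceil n^{1/4}\rceil$ intervals, with the standard budget. For some $\Delta=\widetilde O(n^{-1/2})$, both errors are at most $\delta$ over all log-concave pairs on $\mathbb R$.*

Optimizing the number of intervals in Theorem 6.1 of [SWM26] gives $\widetilde O(n^{-2/5})$ for the same problem.

## 6 Related work

**Privacy auditing and distribution testing.** The model and the idea of scanning a VC class come from [SWM26]. Our confidence term is a version of their local modulus. Koskela [Kos26] certifies regions selected on an independent sample, which gives valid bounds without a VC assumption. Kutta et al. [KDWZ26] audit $f$-DP sequentially. Bun, Desai and Ferreira Pinto [BDF26] bound the sample complexity of identity testing against a class of distinguishers, up to a quadratic gap. For fixed $\varepsilon$, the upper bound in Corollary 5.2 already follows from standard uniform convergence.

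**Margin conditions.** Fast classification rates under a margin condition are due to Mammen and Tsybakov [MT99], and were developed for VC classes in [MN06, ZH18]. Hanneke, Wang and Xu [HWX26] removed the remaining logarithm by splitting the space according to noise level. Step 4 of Appendix B uses the same kind of splitting. These works assume a margin and bound the excess risk of a classifier. Here the null hypothesis supplies the margin, the bound holds at all slopes together, and the lower bound is for testing, which can be much easier than learning.

**Other ingredients.** We use the relative deviation inequality of [LLS01]. Spreading the error probability over dyadic scales is standard for confidence bands; see [DW23]. The lower bounds use the second-moment method [IS03]. Our hard class extends the familiar pairwise independent family of parities. Its dimension bound is a breadth argument for modules, of the kind used in [ADHMS13].

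## 7 Discussion

Theorems 4.1 and 4.2 determine the separation for the least favorable class, with no regularity condition on the benchmark. Three limitations remain.

**Individual classes.** Some classes are easier than $\mathcal S_d$, and we do not characterize the rate class by class. The lower bound also requires $d$ to exceed a universal constant.

**Sample complexity.** As in [SWM26], our constants multiply the gap. They translate into constant factors in sample size when $\Gamma_t$ decays polynomially in $n$. We do not prove such a translation for every benchmark.

**Constants.** We have not computed $K$. Practical use of the test would require explicit constants or a calibration method.

## Appendix A. Preliminaries

In the appendices, $f=f_0$, $\Gamma=\Gamma_t(\lambda)$ and $\Omega=\Omega_f(\lambda)$. Every budget satisfies $t\ge\log(1/\delta)>2$.

### A.1 The canonical pair

Complete the graph of $f$ by the vertical segment from $(0,1)$ to $(0,f(0))$. Parametrize its points $(a,b)$ by $\xi=a+1-b\in[0,2]$, and define
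$$P^\circ[0,\xi]=a(\xi),\qquad Q^\circ(\xi,2]=b(\xi).$$
These laws are atomless, their likelihood ratio is non-increasing, and $T(P^\circ,Q^\circ)=f$. The coordinate $a(\xi)$ is uniform under $P^\circ$, and $b(\xi)$ is uniform under $Q^\circ$.

Let $S_\lambda$ be the initial interval ending at $(\alpha,\beta)$. On its complement we use the coordinate $w=a(\xi)-\alpha$. There the $P^\circ$-mass is $dw$, the cumulative $Q^\circ$-mass is $q(w)$, and the likelihood ratio is $\ell(w)$.

Blackwell's theorem [Bla53, DRS22] states that if $T(P,Q)\succeq T(P^\circ,Q^\circ)$, then one Markov kernel maps $P^\circ$ to $P$ and $Q^\circ$ to $Q$. Under the null we may therefore attach a latent coordinate $\xi$ to each observation. The extended laws on $\mathcal X\times[0,2]$ have canonical $\xi$-marginals, and their likelihood ratio is that of $\xi$. We continue to call them $P,Q$, and identify subsets of either factor with cylinders.

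### A.2 Properties of the modulus

The function $h$ is non-decreasing. Hence $w_*\ge\rho$, $h\le h_*$ below $w_*$, and $h(w)\ge\max\{h_*,\sqrt{\rho/w}\}$ above $w_*$. With $\bar w=\max(w,w_*)$ and $\vartheta=\max(h,h_*)$, this gives
$$\Omega=\int_0^{1-\alpha}\frac{\rho\,\ell}{\bar w\,\vartheta}\,dw. \tag{3}$$

**Lemma A.1.** *Suppose that $\beta\ge r$ and that at least one of $\beta>1/2$, $\beta>d^2r$, $\log(1/\delta)\ge d$ holds. Then*
$$r\log(e+\beta/r)\lesssim\Omega+\lambda\sigma_{f^{-1}}(1/\lambda).$$

*Proof.* If $\beta\le1/2$, then $\lambda\sigma_{f^{-1}}(1/\lambda)\ge D(\beta)\ge\min\{\beta,\sqrt{\beta t(\beta)/n}\}$. When $\beta>d^2r$, use $r\log(e+\beta/r)\lesssim r(\beta/r)^{1/4}\le\sqrt{\beta/n}$. When $\log(1/\delta)\ge d$, use $r\log(e+\beta/r)\lesssim\sqrt{r\beta}$.

Now let $\beta>1/2$. If $w_*>1$, then $w_*=\rho$ and $\Omega=\beta$. Otherwise, $\Omega\ge\int\phi\,dq$, where the non-increasing function $\phi$ equals $h_*$ below $w_*$ and $\rho/w$ above. Concavity gives $q(w)\ge\beta w$ on $[0,1]$. Therefore
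$$\Omega\ge\beta\big(\sqrt{\rho w_*}+\rho\log(1/w_*)\big)\gtrsim\rho\log(e/\rho)\ge r\log(e/r).\qquad\square$$

### A.3 Two deviation inequalities

We use the following theorem of [LLS01]. Let a class have VC dimension at most $d'$, and let $\theta,p\in(0,1)$ and $s\ge1$. If $M\ge C(d'\log(e/p)+s)/(\theta^2p)$, then with probability at least $1-e^{-s}$, an empirical measure of $M$ points satisfies
$$|R_M(F)-R(F)|\le\theta(R(F)+p)$$
for every $F$ in the class.

**Lemma A.2.** *Let $(R,u)$ be $(P,a(\xi))$ or $(Q,b(\xi))$, and let $\mathcal A$ be a class of subsets of $\mathcal X$ with VC dimension at most $d'$, where $d'\ge1$. With probability at least $1-\delta/8$,*
$$|R_n-R|(A\cap I)\le\theta R(A\cap I)+\frac C{n\theta}\Big[d'\log\Big(e+\frac{n\theta^2x}{d'}\Big)+t(u_0)+\Big|\log\frac{x}{v(u_0)}\Big|\Big] \tag{4}$$
*for all $A\in\mathcal A$, $\theta\in(0,1]$, $x\in[1/n,1]$, $u_0\in[0,1]$, and all intervals $I$ of $\xi$ on which $|u-u_0|\le x$.*

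*Proof.* The sets $A\cap I$ form a class of dimension $O(d')$. Put $Y=d'\log(e+M\theta^2/d')+s$. The cited theorem implies
$$M|R_M-R|(F)\le\theta MR(F)+CY/\theta. \tag{5}$$
To see this, take $p=C'Y/(M\theta^2)$ if this number is less than one. Otherwise, use $p=1/2$ and an accuracy of order $\sqrt{(d'+s)/M}$. The left side of (5) is then $O(\sqrt{MY})=O(Y/\theta)$.

Fix a window $W=\{|u-u_0|\le2x\}$, and apply (5) to $R(\cdot\mid W)$, conditionally on the number $M$ of observations in $W$. Bernstein's inequality gives $|M-nR(W)|\le\theta nR(W)+2s/\theta$ with probability at least $1-2e^{-s}$. After rescaling $\theta$, we obtain (4) for this window and this $\theta$, with $s$ in place of the last two terms, with probability at least $1-3e^{-s}$.

It suffices to treat dyadic $x$, centers in $x\mathbb Z$, and $\theta=2^i\theta_x$ with $i\ge0$, where $\theta_x=\min\{1,\sqrt{d'/(nx)}\}$. Smaller values of $\theta$ follow because $\theta_xx\le d'/(n\theta_x)$. A cell on which $v(u_0)\asymp v$ requires $O(1+v/x)$ centers at scale $x$. Choose
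$$s=C'\big(t+|\log(x/v)|+i\big).$$
For large $C'$, the failure probabilities for this cell sum to at most $e^{-t}/8$. The term $i$ is absorbed by the first logarithm in (4). Summing over cells proves the lemma. $\square$

**Lemma A.3.** *Let $I$ be an interval on which the likelihood ratio is at most $\ell_I$. Let $\tau,s\ge1$ and suppose that $\Lambda'=4e^\tau\ell_I\le1$. With probability at least $1-4e^{-s}$, all $S\in\mathcal S$ and all intervals $I'\subset I$ satisfy*
$$(Q_n-\Lambda'P_n)(S\cap I')\le Cr+\frac{Cr\log(e+Q(I)/r)+s/n}{\tau}.$$

*Proof.* Let $\Pi_Q,\Pi_P$ be independent Poisson processes with intensities $2nQ$ and $nP/2$. Couple them with the samples so that, on an independent event of probability at least $1/4$, $\Pi_Q$ contains the $Q$-sample and $\Pi_P$ is contained in the $P$-sample. It then suffices to bound $U=\sup(\Pi_Q-\Lambda'\Pi_P)(S\cap I')$ with failure probability $e^{-s}$.

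On $I$, retain each point of $\Pi_P$ with probability $4e^\tau\,dQ/dP\le\Lambda'$. The retained process $\Pi'$ has intensity $2ne^\tau Q$. By Jensen's inequality,
$$Ee^{\tau U}\le E\exp\big(\tau\sup(\Pi_Q-\Pi')(S\cap I')\big).$$
Given the pooled points, each belongs to $\Pi_Q$ independently with probability $1/(1+e^\tau)$. So $e^{\tau(\Pi_Q-\Pi')(F)}$ has conditional mean one for each fixed $F$. The number of pooled points is Poisson with mean $m'=2nQ(I)(1+e^\tau)$. Sauer's lemma, with $d'=O(d)$, yields
$$Ee^{\tau U}\le\sum_{k\le d'}\frac{(m')^k}{k!}\le\big(e(1+m'/d')\big)^{d'}.$$
Markov's inequality finishes the proof. $\square$

## Appendix B. Proof of Theorem 4.1

**Type II error.** Chernoff's bound and $H^2\le\mathrm{KL}$ show that, for a fixed set $S$, each lower confidence bound exceeds its target with probability at most $\delta/4$. Since $f_\star$ is non-increasing, part 2 follows.

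Suppose that $(P,Q)\in\mathcal M_{\mathcal S}$ and $T(P,Q)\not\succeq f_\star$. Then $L_{T(P,Q)}(\lambda)<L_f(\lambda)-K\Gamma_t(\lambda)$ for some $\lambda$. The Neyman–Pearson set at that slope is a witness in $\mathcal S$, so part 2 applies. Finally, $g\ge K\Gamma_t$ implies $f_\star\succeq f_1$ by the duality in Section 2.2.

**Type I error.** Attach the latent coordinate of Appendix A.1. Apply Lemma A.2 to both samples, once with $\mathcal S$ and its complements, and once with the class $\{\mathcal X\}$ and $d'=1$.

If $\log(1/\delta)<d$, also form a grid consisting of $\xi=2$ and the points with $b(\xi)\in\{r,2r,\dots,d^2r\}$. Apply Lemma A.3 to every interval between grid points and every admissible integer $\tau$, with $s=C'd+\tau$. Do the same for the mirrored pair. For large $C'$, these events together fail with probability at most $e^{-d}/2\le\delta/2$.

All the inequalities thus hold with probability at least $1-\delta$. We show deterministically that they prevent rejection.

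**Step 1: reduction to one side.** Fix $S\in\mathcal S$ and $\lambda$, and regard all measures as laws of $(\mathbf 1_S,\xi)$. Rescaling the masses on $S$ and $S^c$ gives probability measures $\tilde P,\tilde Q$ with
$$\tilde P(S)=\operatorname{lcb}(P_n(S)),\qquad \tilde Q(S^c)=\operatorname{lcb}(Q_n(S^c)).$$
If a part has no empirical mass, its new mass may be placed anywhere in that part. For $R\in\{P,Q\}$ we have $H^2(\tilde R,R_n)\le\log(4/\delta)/n$. Hence, for every set $F$,
$$\big|\sqrt{\tilde R(F)}-\sqrt{R_n(F)}\big|\le\sqrt{\log(4/\delta)/n}. \tag{6}$$
It follows that $|\tilde R-R_n|(F)\le\theta R_n(F)+2\log(4/\delta)/(n\theta)$. So (4) holds for $\tilde R$ as well, with a larger constant.

Now $L_f(\lambda)-\lambda\tilde P(S)-\tilde Q(S^c)$ is the sum of
$$X=\beta-\tilde Q(S^c\setminus S_\lambda)-\lambda\tilde P(S\setminus S_\lambda)$$
and $\lambda$ times its mirror image. It suffices to prove $X\lesssim\Gamma$. The mirrored argument then bounds the other summand, and a large $K$ rules out rejection.

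Put $G=4\Gamma$. Since $X\le\beta$, we may assume $\beta>4G$. The inequality $y_0\le\Gamma$ then forces $y_0=r\le\Gamma$. By the definition of the confidence terms, every point $(a,b)$ of the curve satisfies
$$\max\{\lambda D(a),D(b)\}\le\Gamma+\lambda a+b-L_f(\lambda). \tag{7}$$
At the tangent point, this gives $D(\beta)\le\Gamma<\beta$, so $B(\beta)\le\Gamma$.

Use (4) with $d'=1$, $u_0=\beta$, $x=v(\beta)$ and $\theta=\min\{1,\sqrt{t(\beta)/(nx)}\}$, on whichever of $S_\lambda,S_\lambda^c$ has smaller $Q$-mass. It gives $(Q-\tilde Q)(S_\lambda^c)\lesssim B(\beta)\le\Gamma$. Since
$$X=(Q-\tilde Q)(S_\lambda^c)+(\tilde Q-\lambda\tilde P)(S\setminus S_\lambda),$$
it remains to bound the last term by $CG$.

**Step 2: a base interval.** Write $E_w=E(\alpha+w)=\lambda w-q(w)$. Let $w_1$ be the largest $w\le1-\alpha$ with $E_w\le G$.

- In the *flat case* $q(w_1)\ge4G$, put $w_0=w_1$.
- In the remaining *steep case*, define $w_0>w_1$ by $q(w_0)=4G$.

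Set
$$q_0=q(w_0),\qquad h_0=\frac G{q_0+G}\le\frac15,\qquad \bar\lambda=\frac{q_0+G}{w_0}.$$
Then $h_0q_0\asymp\bar\lambda h_0w_0=G$. Concavity gives $\ell(w)\le(1-h_0)\bar\lambda$ for $w>w_0$. In the flat case, $q_0\asymp\lambda w_0$, and $\bar\lambda=\lambda$ unless $w_0=1-\alpha$. In the steep case, $h_0=1/5$ and $\bar\lambda<\lambda$.

We claim that
$$w_*\le w_0,\qquad r\lesssim h_0^2w_0,\qquad r\lesssim h_0^2q_0. \tag{8}$$
If $h_*\le1/2$, then $w_*\le1-\alpha$ and $q(w_*)\ge\lambda w_*/2$. Hence $E_{w_*}\le\lambda h_*w_*\le2\Omega\le G$, so $w_*\le w_1$. If $h_*>1/2$, then $q(w_*)\le2\Omega<q_0$. This proves the first claim.

In the steep case, the other two claims follow from $w_0\ge w_*\ge r$ and $q_0\ge r$. In the flat case, we have $G\gtrsim\lambda\sqrt{\rho w_0}$. Indeed, if $w_0\ge2w_*$, then
$$G\ge E_{w_0}\ge\lambda\int_{w_0/2}^{w_0}\sqrt{\rho/w}\,dw.$$
Otherwise, $G\ge h_*q(w_*)\ge\sqrt{\rho/w_0}\,q_0/2$. Thus $h_0^2w_0\gtrsim\rho\ge r$ and $h_0^2q_0\gtrsim\lambda\rho\ge r$.

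**Step 3: localizing the deviation inequality.** Let $x_0=w_0$ for $R=P$, and $x_0=q_0$ for $R=Q$. We choose a reference value $u_0$ in the base interval $0\le w\le w_0$ such that
$$B(u_0)\lesssim h_0x_0,\qquad\text{and either }v(u_0)\ge x_0/2\text{ or }h_0=1/5. \tag{9}$$

For $P$, take $u_0=\alpha+w_0/2$, so that $v(u_0)\ge w_0/2$. Since $\lambda u_0-E_{w_0/2}\ge q(w_0/2)\ge2G$, inequality (7) forces $D(u_0)<u_0$. Hence $\lambda B(u_0)\le\Gamma+E_{w_0/2}$. The right side is at most $G$ in the flat case and at most $\lambda w_0/2$ in the steep case. Both bounds give (9).

For $Q$ in the flat case, take $u_0=\beta-q_0/2$, so that $v(u_0)\ge q_0/2$. Here (7) gives $D(u_0)\le5G/4<u_0$, and hence $B(u_0)\le5G/4$. In the steep case, take $u_0=\beta$ and use $B(\beta)\le\Gamma$.

Put $\Theta=nh_0^2x_0$, which is $\gtrsim d$ by (8). Then
$$t(u_0)+|\log(x_0/v(u_0))|\lesssim\Theta.$$
Indeed, (9) gives $t(u_0)v(u_0)/x_0\lesssim\Theta$. This bounds $\log(v(u_0)/x_0)$, and it settles the claim when $v(u_0)\ge x_0/2$. When $h_0=1/5$, use also $t(u_0)\le nB(u_0)$ and $x_0/v(u_0)\le nx_0$.

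Substitute these bounds and (8) in (4). For $\theta\in[h_0,1]$, $w\ge w_0$ and any interval $I\subset(0,w]$, we obtain
$$|\tilde R-R|(S\cap I)\le\frac\theta8R(S\cap I)+Ch_0x_0\sqrt{\frac{h_0}\theta}+\frac{Cr}\theta\log\frac x{x_0}, \tag{10}$$
where $x=w$ for $P$ and $x=q(w)$ for $Q$. By concavity, $q(w)/q_0\le w/w_0$.

**Step 4: summing over regions.**

*The base interval.* In the flat case, use (10) with $\theta=h_0$ and the inequality $Q\le\lambda P$ on $S_\lambda^c$. The contribution is $O(h_0q_0+\lambda h_0w_0)=O(G)$. In the steep case, it is at most the $\tilde Q$-mass of the part of $S$ in the base interval, which is $O(q_0)=O(G)$ by (10).

*The region $\{w>w_0:\ell>4\bar\lambda/5\}$.* If this region is nonempty, we are in the flat case, $\bar\lambda=\lambda$, and $h_0\le h<1/5$ there. Split it into intervals $I_i$ on which $\theta_i\le h<2\theta_i$, where $\theta_i=2^ih_0$. Let $w^{(i)}$ be the right endpoint of $I_i$.

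On $I_i$, the drift $(Q-\lambda P)(S\cap I_i)\le-\theta_i\lambda P(S\cap I_i)$ absorbs the first term of (10) for both samples. The total contribution is therefore at most
$$C\sum_i\Big(2^{-i/2}G+\frac{r(1+\lambda)}{\theta_i}\int_{w_0}^{w^{(i)}}\frac{dw}w\Big)\lesssim G+\int_{w_0}^\infty\frac{\rho\,\ell}{wh}\,dw\lesssim G.$$
We exchanged the sum and integral, and used $r(1+\lambda)\le2\lambda\rho\lesssim\ell\rho$ on this region, together with $w_0\ge w_*$.

*The remainder $J=\{w>w_0:\ell\le4\bar\lambda/5\}$.* If $J$ is nonempty, then $\bar\lambda\le\lambda$. Let $J(y)$ be its initial part on which $q\le y$. Split $J(y)$ according to $\ell\in(l_i/2,l_i]$, where $l_i=\frac45\bar\lambda2^{-i}$, and again denote the right endpoints by $w^{(i)}$. Points with $\ell=0$ have no $Q$-mass. Applying (10) to $P$ with $\theta=1/2$ gives
$$Q(S\cap J(y))\le\tfrac{64}{75}\bar\lambda\tilde P(S\cap J(y))+C\sum_il_i\Big(h_0w_0+r\int_{w_0}^{w^{(i)}}\frac{dw}w\Big).$$
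The sum is $\lesssim G+\int_{w_0}^\infty r\ell\,dw/w\lesssim G$. Next apply (10) to $Q$ on $J(y)$, with $\theta=1/2$. Since $\frac{17}{16}\cdot\frac{64}{75}<1$ and $q_0\ge r$, we get
$$(\tilde Q-\lambda\tilde P)(S\cap J(y))\lesssim G+r\log(e+y/r). \tag{11}$$

**Step 5: the tail.** If Lemma A.1 applies, (11) with $y=\beta$ finishes the proof. So assume $\beta\le d^2r$ and $\log(1/\delta)<d$.

Let $k_0$ be the first index with $\ell_k\le e^{-6}\Lambda$, or $N$ if there is none. Then $y_{k_0}\le re^{6k_0}$. By (11), the part $J(y_{k_0}+r)$ contributes $O(G+rN)=O(G)$. This is all of $J$ if $k_0=N$.

Otherwise, put $z_k=\log(y_k/r)$. For $k_0\le k<N$, put $\tau_k=\log(\Lambda/\ell_k)=z_{k+1}-z_k\ge6$. Define $k_{i+1}$ as the largest $k\le N$ with
$$z_k\le2z_{k_i}+\tau_{k_i},$$
and stop on reaching $N$. These indices increase strictly. Cut $S_\lambda^c$ at the points where $q=y_{k_i}$, for $k_i<N$, and move each cut right to the next grid point. The piece following the $i$th cut has likelihood ratio at most $\ell_{k_i}$ and $Q$-mass at most $y_{k_{i+1}}+r$.

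For every set $F$, inequality (6) gives
$$(\tilde Q-\lambda\tilde P)(F)\le2(Q_n-\tfrac\Lambda4P_n)(F)+Cr.$$
Apply this once to the part of $S\cap J$ beyond the first cut. On piece $i$, use Lemma A.3 with $\tau=\lfloor\tau_{k_i}-\log16\rfloor\ge\tau_{k_i}/3$, for which $\Lambda'\le\Lambda/4$. The total contribution is
$$\lesssim r\sum_i\big(1+z_{k_i}/\tau_{k_i}\big).$$

The increments of $z_k$ are non-decreasing, so $z_{k_i}\le k_i\tau_{k_i}$. For $i\ge2$, maximality gives $z_{k_i}>2z_{k_{i-2}}$, and hence
$$z_{k_i}\le2(z_{k_i}-z_{k_{i-2}})\le2(k_i-k_{i-2})\tau_{k_i}.$$
The sum is therefore $O(rN)=O(G)$. This proves $X\lesssim\Gamma$ and completes the proof. $\square$

## Appendix C. Proof of Theorem 4.2

### C.1 The class

Let $m=\lfloor d/10\rfloor$, and let $\mathbb Z_2$ denote the 2-adic integers. A sample point is
$$(\xi,\eta_0,\eta_1,j,\mathbf x,x')\in[0,2]\times[0,1]^2\times\mathbb N\times\mathbb Z_2^m\times\mathbb Z_2.$$
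For $\omega\in\mathbb Z_2^m$, define
$$Z_\omega=\mathbf 1\{\langle\omega,\mathbf x\rangle+x'\in2^j\mathbb Z_2\}.$$
The class $\mathcal S_d$ consists of all sets $\{\xi<s\}$, $\{\xi\le s\}$, $\{\eta_{Z_\omega}>s\}$ and $\{\eta_{Z_\omega}\ge s\}$, with $s\in\mathbb R$.

The sets $\{Z_\omega=1\}$ have VC dimension at most $m$. Suppose instead that they shatter $m+1$ points. Choose $\omega_0$ satisfying all $m+1$ congruences, and $\omega_i$ satisfying all except the $i$th. The vectors $\omega_i-\omega_0$ are linearly dependent over $\mathbb Q_2$. Divide a relation by a coefficient of largest 2-adic absolute value. This expresses one vector, say the $i$th, as a $\mathbb Z_2$-combination of the others. Those others satisfy the $i$th homogeneous congruence, so the $i$th vector does too, a contradiction.

By Sauer's lemma, $\mathcal S_d$ has at most $((10e)^m+1)(10m+1)<2^{10m}$ traces on $10m$ points when $m$ is large. Hence $\mathrm{VC}(\mathcal S_d)\le d$.

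Assume that (1) is solvable over $\mathcal S_d$. Then the data law under a null pair has total variation distance at least $1-2\delta\ge3/4$ from every mixture of alternatives. We bound each term of $\gamma_f$ by $Cg(\lambda)$. Every construction also has a mirror image in $\mathcal M_{\mathcal S_d}$, which handles the second half of (2). Below, $\epsilon$ is a sufficiently small universal constant.

### C.2 The confidence term

Use the canonical pair, with the other coordinates fixed. For $a\in(0,1)$ and $T\ge1$, put
$$\Delta_T(a)=\min\big\{a,\ \epsilon(\sqrt{v(a)T/n}+T/n)\big\}.$$
Write $\Delta=\Delta_T(a)$. Multiply the density of $P^\circ$ by $1-\Delta/a$ on $\{a(\xi)\le a\}$, and by $1+\Delta/(1-a)$ elsewhere. The likelihood ratio remains non-increasing, so the new pair is attainable. It is an alternative if
$$f(a)<f_1(a-\Delta_T(a)).$$
Call a cell *$T$-bad* if it contains such an $a$.

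**Claim.** For every $k$, fewer than $k$ cells are $T_k$-bad, where $T_k=4\log(2k/\delta)$.

Suppose that $k$ cells are bad, and write $T=T_k$. There are $O(\log n)$ cells, so $T\lesssim n$. Each of the resulting alternatives satisfies
$$H^2\le2\min\Big\{\Delta,\frac{\Delta^2}{\min(a,1-a)}\Big\}\le\frac{8\epsilon T}n\le1.$$
Let $K_0$ be a large constant. If $k\le K_0/\delta$, the two-point Hellinger bound makes the sum of errors at least $\frac12e^{-16\epsilon T}$. This exceeds $2\delta$ for small $\epsilon$, a contradiction.

If $k>K_0/\delta$, then $T\le8\log k$. Discard the alternatives with $\min(a,1-a)<T/n$. There are at most $2\log_2T+4\le k/2$ of them. For two remaining points $a\le a'$, with shifts $\Delta,\Delta'$, the centered likelihood ratios have inner product
$$\frac{\Delta\Delta'}{(1-a)a'}\lesssim\frac{\epsilon^2T}n\sqrt{\frac{a(1-a')}{(1-a)a'}}\lesssim\frac{\epsilon^2T}n\,2^{-i/2},$$
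where $i$ is the distance between their cells in the left-to-right order. The uniform mixture of these alternatives therefore has
$$\chi^2\lesssim\frac1k\sum_{i\ge0}\big(e^{C\epsilon^2T2^{-i/2}}-1\big)\lesssim k^{-1/2}.$$
This is again a contradiction, and the claim follows.

Badness is monotone in $T$. We can thus enumerate the cells so that the $k$th is not $T_k$-bad, and assign it the value $T_k$. Do the same for the mirrored problem, and let $t^0$ be the smaller assignment. Then $\sum e^{-t^0}\le\delta/3$. Define
$$t(\text{cell})=\min_{\text{cell}'}\{t^0(\text{cell}')+\operatorname{dist}(\text{cell},\text{cell}')\}.$$
This is a budget, $t\le t^0$, and its values on adjacent cells differ by at most one. We have $f(a)\ge f_1(a-\min\{a,\epsilon B(a)\})$ for all $a$, the endpoints following by continuity. Therefore
$$g(\lambda)\ge\lambda\min\{a,\epsilon B(a)\}-E(a)\qquad\text{for all }a. \tag{12}$$

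To move $\epsilon$ outside, take $a'=\alpha+\theta(a-\alpha)$ with $\theta\in(0,1)$. Then
$$a'\ge\theta a,\qquad 1-a'\ge\theta(1-a),\qquad E(a')\le\theta E(a),\qquad y:=v(a')/v(a)\ge\theta.$$
The cells of $a$ and $a'$ are at distance $i\le C+\log_2(y/\theta^2)$. This is immediate when both points are on the same side of $1/2$; otherwise use $v(a')\ge\theta/2$. Thus $1+i\lesssim y^{1/4}\theta^{-1/2}$. From $t(a)\le t(a')+i$ and $y\le nv(a')$, we obtain
$$\sqrt{\frac{v(a)t(a)}n}\lesssim\theta^{-5/8}\sqrt{\frac{v(a')t(a')}n},\qquad \frac{t(a)}n\le\frac{t(a')}n+C\theta^{-1/2}\sqrt{\frac{v(a')}n}.$$
Hence $B(a)\lesssim\theta^{-5/8}B(a')$. For a small constant $\theta$, it follows that $\epsilon B(a')\ge\theta B(a)$. Applying (12) at $a'$ gives $g(\lambda)\ge\theta(\lambda D(a)-E(a))$. Therefore $g(\lambda)\ge\theta\sigma_f(\lambda)$.

### C.3 The curvature term

We first describe a construction that also serves for the tail term. Choose functions $\pi(\xi)=2^{-j(\xi)}\le1/2$, $\zeta_P(\xi)$ and $\zeta_Q(\xi)$. Under the null, $\xi$ has its canonical laws, $(\eta_0,\eta_1,j)$ is a function of $\xi$, and $(\mathbf x,x')$ is an independent Haar variable. The alternative indexed by $\omega$ has densities
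$$\phi^R_\omega=1+\zeta_R\frac{Z_\omega-\pi}{1-\pi},\qquad R\in\{P,Q\},$$
relative to the null. It leaves both $\xi$-marginals unchanged.

Let $\eta_i(\xi)$ be the alternative's density ratio $dQ/d(P+Q)$ at $(\xi,Z_\omega=i)$. This does not depend on $\omega$. With this choice, the null and all the alternatives belong to $\mathcal M_{\mathcal S_d}$.

Perturb only a region outside $S_\lambda$, and add to $S_\lambda$ the part of that region where $Z_\omega=1$. The resulting set has weighted error $L_f(\lambda)-\mathrm{gain}$, where
$$\mathrm{gain}=\int\pi\big[(1+\zeta_Q)\ell-\lambda(1+\zeta_P)\big]\,dw$$
and the integral is over the perturbed region. If $\mathrm{gain}>g(\lambda)$, all the perturbed pairs lie in $H_1$. So if their Haar mixture has data law within total variation $1/2$ of the null, then $g(\lambda)\ge\mathrm{gain}$.

For independent Haar vectors $\omega,\omega'$, let $\nu$ be the largest integer with $\omega-\omega'\in2^\nu\mathbb Z_2^m$. Then $\Pr(\nu\ge i)=2^{-mi}$. The variable $\langle\omega'-\omega,\mathbf x\rangle$ is uniform on $2^\nu\mathbb Z_2$ and independent of $\langle\omega,\mathbf x\rangle+x'$. Consequently,
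$$\Pr(Z_{\omega'}=1\mid Z_\omega=1,\xi)=\min(1,2^\nu\pi). \tag{13}$$
It follows that $E_R[\phi_\omega^R\phi_{\omega'}^R]=1$ for $\nu=0$, and in general
$$E_R[\phi_\omega^R\phi_{\omega'}^R]\le1+\int2\zeta_R^2\,\pi\min(1,2^\nu\pi)\,dR. \tag{14}$$

Now perturb the region outside $S_\lambda$ where $\ell>0$, using $\bar w$ and $\vartheta$ from (3).

- If $\lambda\ge1$, take $\zeta_Q=0$ and $1+\zeta_P=(1-h)(1-\vartheta)$. Let $\pi$ be $\epsilon\rho/(\bar w\vartheta^2)$, rounded down to a power of two.
- If $\lambda<1$, take $\zeta_P=0$ and $(1+\zeta_Q)\ell=\lambda(1+\vartheta)$. Let $\pi$ be $\epsilon\rho\ell/(\lambda\bar w\vartheta^2)$, rounded down to a power of two.

In both cases $\pi\le\epsilon w_*/\bar w$. In the first case $-\min(1,2\vartheta)\le\zeta_P\le0$. In the second, $0\le\zeta_Q\le2\lambda\vartheta/\ell$, so $\pi\zeta_Q\le2\epsilon$. The densities are therefore nonnegative, and
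$$\mathrm{gain}\ge\epsilon\Omega/2,\qquad 2\zeta_R^2\pi\,dR\le8\epsilon r\,dw/\bar w.$$
For $\nu\ge1$, the integral in (14) is at most
$$8\epsilon r\int_0^\infty\min\Big(1,\frac{2^\nu w_*}{\bar w}\Big)\frac{dw}{\bar w}\le24\epsilon r\nu.$$
The mixture thus has $\chi^2\le\sum_{\nu\ge1}2^{-m\nu}e^{24\epsilon d\nu}$. This is small when $\epsilon$ is small and $d\ge d_0$. Hence $g(\lambda)\ge\epsilon\Omega/2$.

### C.4 The tail term

If $\beta>d^2r$, Lemma A.1 and the bounds already proved give $y_0N\lesssim g(\lambda)$. So assume $0<\beta\le d^2r$, which implies $N\le2\log_2d+2$.

For $k<N$, let $I_k$ be the interval on which $y_k/2<q\le y_k$. These intervals are disjoint, and
$$Q^\circ(I_k)=y_k/2,\qquad P^\circ(I_k)\le y_k/(2\ell_k)\le y_{k+1}/(2\Lambda).$$
On $I_k$, let $\pi_k$ be $\epsilon y_0/y_{k+1}$ rounded down to a power of two, and put
$$\phi_\omega^Q=1-\theta_k+\theta_kZ_\omega/\pi_k,\qquad \theta_k=2\epsilon y_0/y_k.$$
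Take $\zeta_P=-1$ there if $\lambda>1$, and $\zeta_P=0$ otherwise. Each interval gains at least $\epsilon y_0/2$. For $\nu\ge1$, (14) bounds the second-moment factor of the $P$-sample by
$$\exp\Big(n\epsilon y_0\sum_k\min(1,2^{\nu-k})\Big)\le e^{3\epsilon d\nu}.$$

The $Q$-sample requires truncation. An observation in $I_k$ can be generated as follows. With probability $\theta_k$ it is *planted*, meaning drawn conditionally on $Z_\omega=1$. Otherwise it follows the null. The number planted in each $I_k$ is binomial with mean at most $\epsilon d$. Let $\mathcal E$ be the event that all these counts are at most $m/32$. For small $\epsilon$, $\Pr(\mathcal E^c)\le Ne^{-m}$.

The mixture density conditioned on $\mathcal E$ is at most $1/\Pr(\mathcal E)$ times the unconditioned one. Its second moment is therefore at most $1/\Pr(\mathcal E)$ times the average, over $\omega$ and $\omega'$, of the expected likelihood ratio for $\omega'$ under the conditioned law for $\omega$.

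In this expectation, each unplanted $Q$-observation contributes a factor one. By (13), each planted observation in $I_k$ contributes
$$F_k=1+\theta_k\big(\min\{2^\nu,1/\pi_k\}-1\big).$$
This is one if $\nu=0$. In general,
$$1\le F_k\le1+\min\{Y/y_k,\ 4y_{k+1}/y_k\},\qquad Y=2^\nu y_0.$$
We bound the product in three ranges.

- If $y_{k+1}\le Y$, then $F_k\le(y_{k+1}/y_k)^4$.
- If $y_k\le Y<y_{k+1}$, then $F_k\le2Y/y_k$.
- The factors with $y_k>Y$ have product at most $e^2$.

Telescoping gives $\prod_kF_k\le2e^2\,2^{4\nu}\le2^{8\nu}$ for $\nu\ge1$. The conditioned second moment is thus at most
$$\frac1{\Pr(\mathcal E)}\Big(1+\sum_{\nu\ge1}2^{-m\nu}\,e^{3\epsilon d\nu}\,2^{m\nu/4}\Big).$$
For $d\ge d_0$, this is close to one and $\Pr(\mathcal E^c)$ is small. The mixture is then within total variation $1/2$ of the null, so $g(\lambda)\ge\epsilon y_0N/2$.

Adding the three bounds and their mirror images proves the theorem. $\square$

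## Appendix D. Proofs for Section 5

### D.1 Proof of Corollary 5.1

Constants here depend on $\mu$. Put $s=\sqrt{\log(1/\delta)/n}$.

At $\lambda=1$, we have $h(w)\asymp\min(w,1)$. Thus $w_*\asymp r^{1/3}$ and $\Omega\gtrsim r^{2/3}$. For every budget, $\sigma_f(1)\ge D(\alpha)\gtrsim s$. Since $g\le\Delta$, Theorem 4.2 gives necessity.

For sufficiency, use the standard budget. As $G_\mu^{-1}=G_\mu$, it is enough to show that $\gamma_f(\lambda)\lesssim\Lambda(r^{2/3}+s)$ for every $\lambda$. This gives $\sup_\lambda\Gamma_t(\lambda)\lesssim r^{2/3}+s$, and hence $f_\star\succeq f_1$.

Put $\kappa=\min(\lambda,1/\lambda)$. The log-likelihood ratio is Gaussian under $P^\circ$, so
$$h(w)\ge\min\{1/2,\ cw/\kappa^3\},\qquad -f'(a)\lesssim a^{-1/8},\qquad 1-\alpha\lesssim\Lambda^3,\qquad \beta\lesssim\Lambda^4.$$
The part of (3) with $h\le1/2$ is at most
$$C\lambda\int_0^\infty\min\{\sqrt{\rho/w},\ \rho\kappa^3/w^2\}\,dw\lesssim\lambda\kappa\rho^{2/3}\le\Lambda r^{2/3}.$$
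The rest is at most
$$2\int\ell\min(1,\rho/w)\,dw\le2\rho^{3/4}\int_0^{1-\alpha}\ell\,w^{-3/4}\,dw\lesssim\Lambda r^{3/4}.$$
For the last step, use $\ell\lesssim w^{-1/8}$ when $\lambda\ge1$, and $\ell\le\lambda$ otherwise. Also, $y_0N\lesssim r^{3/4}\beta^{1/4}\lesssim\Lambda r^{3/4}$.

Finally, the standard budget gives $D(a)\lesssim a^{1/4}s$. Thus $\sigma_f\lesssim\lambda s$ when $\lambda\le1$. When $\lambda>1$, use $E(a-D(a))\ge0$ to obtain
$$\lambda D(a)-E(a)\le f(a-D(a))-f(a)\lesssim a^{-1/8}D(a)\lesssim s.\qquad\square$$

### D.2 Proof of Corollary 5.2

Here $f(a)=(M-a)_+$ and $f_1(a)=(M-\Delta-a)_+$, so it suffices to evaluate $\Gamma_t(1)$. Take $\alpha=\beta=M/2$. Then $\Omega\asymp\min\{M,\sqrt{Mr}\}$ and $y_0N\lesssim\Omega$.

Put $s=\sqrt{M\log(1/\delta)/n}$. Since $E(a)=(a-M)_+$, every budget satisfies
$$\min(M,s)\lesssim D(M/2)\le\sigma_f(1)\le M.$$
For the remaining upper bound, give each cell the value $\log(3/\delta)$ plus its distance from the cell of $M/2$. If $s\le cM$, this budget has $B(a)\lesssim(1+a/M)s$. Hence $\sigma_f(1)\lesssim s$. The mirror terms are identical. $\square$

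### D.3 Proof of Corollary 5.3

It suffices to evaluate $\Gamma_t(2)$. Here $\alpha=0$, $\beta=1$, and $h=1/2$ on $[0,1)$. Thus $\Omega\asymp r\log(e/r)$ and $y_0N\lesssim\Omega$. The mirrored curvature and tail terms vanish.

The two confidence terms are $\sup_a\{2D(a)-a\}$ and $\sup_b\{D(b)-(1-b)\}$. Both are $O(\max t/n)$, and the second is at least $D(1)\ge\log(1/\delta)/n$. For the standard budget, $\max t\lesssim\log(1/\delta)+d\log(en/d)$. $\square$

### D.4 Proof of Corollary 5.4

Lemma 6.1 of [SWM26] states that every log-concave pair is within total variation $\eta=\widetilde O(k^{-2})$, in each coordinate, of a pair attainable by unions of $k$ intervals. This class has VC dimension $2k$.

Suppose that $T(P,Q)(a)<f_1(a)$, and take $\lambda=-G_\mu'(a+\Delta)$. Then
$$L_{T(P,Q)}(\lambda)<L_f(\lambda)-(1+\lambda)\Delta.$$
The Neyman–Pearson set $S$ of the approximating pair therefore satisfies
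$$\lambda P(S)+Q(S^c)<L_f(\lambda)-(1+\lambda)(\Delta-2\eta).$$
So $S$ is a witness below $f_\star$ once $\Delta\ge2\eta+K\sup_\lambda\Gamma_t(\lambda)$. By Appendix D.1, this threshold is
$$\widetilde O(k^{-2})+O\big((k/n)^{2/3}+n^{-1/2}\big).$$
Taking $k=\lceil n^{1/4}\rceil$ and applying Theorem 4.1 proves the corollary. $\square$
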